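\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\hn}{\mc H_n}
\newcommand{\bk}{\mathbb B_k(Z,Z)}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DD}{\mathsf D}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[The Bergman kernel in the weight and the degree]{The size of the Bergman kernel of Siegel cusp forms, uniformly in the weight and the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the supremum of the Bergman kernel of Siegel cusp forms of degree $n$ and even weight $k$. It holds for all $k>n$, with relative error $O(e^{-ck})$ and constants independent of $n$. The main term involves the largest value of $\#\Aut(L)/\det(L)^{(n+1)/2}$ over even lattices of rank $n$, which we determine for all large $n$. The lower bound in the single weight $k=n+1$ uses Arthur's classification.
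\end{abstract}
\maketitle

\section{Introduction}
We study how large an $L^2$-normalised Siegel cusp form can be when both its weight and its degree vary. Let $S_k^n$ be the space of cusp forms of weight $k$ for $\Gamma_n=\mathrm{Sp}(n,\z)$ on the half-space $\hn=\{Z=X+iY\}$, and put
\[
\|F\|_2^2=\int_{\Gamma_n\backslash\hn}\det(Y)^k|F|^2\,d\mu_n,\quad d\mu_n=\frac{dX\,dY}{\det(Y)^{n+1}},\quad \|F\|_\infty=\sup_{\hn}\det(Y)^{k/2}|F|.
\]
The Bergman kernel on the diagonal is $\bk=\sum_F\det(Y)^k|F(Z)|^2$, summed over an orthonormal basis. Its supremum is the largest value of $\|F\|_\infty^2$ with $\|F\|_2=1$.

Das and Krishna \cite{DK} stated the conjecture
\begin{equation}\label{conj}
\sup\nolimits_Z\bk\asymp_n k^{3n(n+1)/4}.
\end{equation}
For even $k$ they proved the lower bound, and upper bounds with exponents $3/2$, $9/2+\epsilon$ and $(5n-3)(n+1)/4+\epsilon$ for $n=1$, $n=2$ and $n\ge3$ respectively. The conjectured upper bound has since been given by Kramer and Mandal \cite{KM} through the heat kernel, and Das \cite{Da} proved \eqref{conj} for $k\ge 2n+2$ through Poincar\'e series. In degree one the upper bound goes back to \cite{FJK}, and Auvray, Ma and Marinescu \cite{AMM} found the leading constant for punctured Riemann surfaces.

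In all these results the degree is fixed. Das \cite[\S1]{Da} suggests that there may be an asymptotic formula, and raises the question of uniformity in several aspects, the degree among them. Our main result is an asymptotic formula that is uniform in the degree.

Let $\mc E_n$ be the set of positive definite even integral matrices of size $n$. Put
\begin{gather*}
\mm(G)=\frac{\#\Aut(G)}{\det(G)^{(n+1)/2}},\qquad M_n=\max_{G\in\mc E_n}\mm(G),\\
V_{n,k}=\frac{(k/e)^{nk}}{(2\pi)^{n(n+1)/2}\,\pi^{n(n-1)/4}\prod_{j=1}^n\Gamma\big(k-\frac{n+j}2\big)}.
\end{gather*}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that, for all $n\ge1$ and all even $k>n$,
\begin{equation}\label{asy}
\sup_{Z\in\hn}\bk=\tfrac12M_nV_{n,k}\big(1+O(e^{-ck})\big),
\end{equation}
with an absolute implied constant. If $k$ exceeds an absolute constant, every point attaining the supremum is $\Gamma_n$-equivalent to one at which all eigenvalues of $2\pi GY/k$ are $1+O(e^{-ck})$, for some $G\in\mc E_n$ with $\mm(G)=M_n$.
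\end{thm}

The condition $k>n$ cannot be weakened. For even $k=n\ge16$ we have $V_{n,k}=0$, while $S_k^n$ contains Ikeda lifts \cite{Ik}. The lower bound for $k=n+1$, and hence the location of the maximum in that weight, uses Arthur's classification \cite{Ar} and inherits any conditions attached to it. Nothing else in the paper depends on \cite{Ar}. As in the main theorem of \cite{DK}, odd weights are not treated.

The next result makes \eqref{asy} explicit in large degree. We use the notation of \cite{CS} for root lattices and for the even unimodular lattices $\DD_{8j}^+$.

\begin{thm}\label{const}
For all large $n$ we have $M_n=\mm(L_n)$, with $L_n$ as follows.
\[
\begin{array}{c|c|c|c}
n\bmod 8&L_n&\det L_n&\#\Aut(L_n)\\ \hline
0&\DD_n^+&1&2^{n-1}n!\\
1&\DD_{n-1}^+\oplus\mathsf A_1&2&2^{n-1}(n-1)!\\
2&\DD_{n-2}^+\oplus\mathsf A_2&3&3\cdot2^{n-1}(n-2)!\\
3,4,5&\DD_n&4&2^nn!\\
6&\mathsf A_2^\perp\subset\DD_{n+2}^+&3&2^{n-1}(n-1)!\\
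7&\mathsf A_1^\perp\subset\DD_{n+1}^+&2&2^{n-1}(n-1)!
\end{array}
\]
\end{thm}

Stirling's formula \eqref{stir} puts Theorem~\ref{main} in the shape of \eqref{conj}.

\begin{cor}
For even $k>n$ exceeding an absolute constant,
\[
\sup_Z\bk=\frac{M_n\,e^{O(n^3/k)}}{2(2\pi)^{n(n+2)/2}\pi^{n(n-1)/4}}\;k^{3n(n+1)/4}.
\]
For instance $M_2=4/\sqrt3$, so in degree two the supremum is asymptotic to $(k/\pi)^{9/2}/(8\sqrt3)$.
\end{cor}

\subsection{Discussion of the proofs}
The main term comes from a single Fourier coefficient, as does the lower bound in \cite{DK}. The difficulty is that it has size $k^{3n(n+1)/4}e^{O(n^2)}$, whereas our estimates at competing points gain only a factor $k^{cn}$. Classical reduction theory loses far more than this. Moreover, the series for the kernel is not available when $k\le2n$.

We replace reduction theory by the Stuhler--Grayson filtration \cite{Gr} of the symplectic lattice attached to $Z$. Let $q$ be the number of directions in which $Z$ is not at height about $k$. If $q$ is comparable to $n$, we count elements of $\Gamma_n$ (section~\ref{sec-count}). Otherwise we use the Fourier--Jacobi expansion in the high directions, which gains $k^{cnq}$ and loses only $k^{O(q^2)}$ (section~\ref{sec-fj}). Together these force $q=0$ at a maximum, and then one Fourier term dominates. For the lower bound we cut off a Fourier series in the cusp and correct it by solving a $\bar\partial$-equation, in the manner of Tian's peak sections.

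The main external input is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}. Bounding coefficients through the multiplicity of a covering is an idea of Duke and Iwaniec (cf.\ the appendix of \cite{Da}). Lemma~\ref{maxpr} is the maximum principle argument of Poor and Yuen \cite{PY}. Section~\ref{sec-end} follows the way in which Bergeron and Clozel \cite{BeC} derive spectral gaps from \cite{Ar}. The first step of section~\ref{sec-const} is a stability form of Friedland's theorem \cite{Fr}.

\section{Notation and setting}\label{sec-not}

(1) All constants $c,C>0$ and all implied constants are absolute. Terms $o(1)$ tend to $0$ as $k\to\infty$, uniformly in $n<k$. Only finitely many pairs $(n,k)$ have $k$ below a given bound, so \emph{we assume throughout that $k$ is large}. We write $Y[W]=W^tYW$ and
\[
N=n(n+1)/2,\qquad V=V_{n,k},\qquad \eta=1/100,\qquad \ell=100(2\log k+2)^2 .
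\]
By Stirling's formula,
\begin{equation}\label{stir}
(k/e)^k/\Gamma(k-a)=(2\pi)^{-1/2}k^{a+1/2}e^{O(a^2/k)}\qquad(1\le a\le k-1).
\end{equation}
In particular $V=k^{3N/2}e^{O(n^2)}$.

(2) Fourier expansions are written $F=\sum_{G\in\mc E_n}a_F(G)e^{\pi i\tr GZ}$, and $\Gamma_{0,n}$ is the Siegel parabolic subgroup. Minkowski's bound for finite subgroups of $\GL(n,\z)$ gives $\log\#\Aut(G)\le n\sum_{p\le n+1}p\log p/(p-1)^2$. With the example $\DD_n$ (where $\DD_1=\langle4\rangle$) we get
\begin{equation}\label{mink}
\#\Aut(G)\le(Cn)^n,\qquad M_n\ge n!/2 .
\end{equation}

(3) A \emph{lattice} is a free $\z$-module $E$ of finite rank with a positive definite form $|v|^2$. We identify a positive definite matrix with the lattice it defines. The Gram determinant is $\det E$, and $E(x)$ is $E$ with its form multiplied by $x$. The \emph{slope} of $E$ is $\det(E)^{1/\rk E}$, and $E$ is \emph{semistable} if no non-zero sublattice has smaller slope.

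Every lattice has a unique filtration whose quotients, its \emph{pieces}, are semistable with strictly increasing slopes \cite{Gr,BoC}. Repeating these slopes according to rank gives $t_1(E)\le\dots\le t_{\max}(E)$. Let $E^{\le x}$ be the step of the filtration made of the pieces of slope at most $x$. We use the following standard facts.
\begin{itemize}
\item[(a)] $t_1(E)$ is the least slope of a non-zero sublattice. So $|v|^2\ge t_1(E)$ for $v\neq0$, and $t_1(E)\ge1$ if $E$ is integral. The dual $E^*$ has the dual filtration and the reciprocal slopes.
\item[(b)] A homomorphism $E\to E'$ of norm at most $K$ maps $E^{\le x}$ into $E'^{\le K^2x}$.
\item[(c)] $h(E):=\sum_j\log^+(1/t_j(E))$ is the maximum of $-\log\det E'$ over all sublattices $E'$. Hence $h$ decreases when the form increases, and $h(E)\le h(E')+h(E/E')$ for primitive $E'$.
\end{itemize}

(4) For $Z\in\hn$, let $\mc L_Z$ be the lattice of rows $(c,d)\in\z^{2n}$ with the form $Y[c^t]+Y^{-1}[Xc^t+d^t]$. For $\gamma\in\Gamma_n$, the map $v\mapsto v\gamma$ is an isometry $\mc L_{\gamma Z}\to\mc L_Z$. The symplectic form identifies $\mc L_Z$ with its dual. So its slopes are
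\[
k^{\pm u_1},\dots,k^{\pm u_n},\qquad0\le u_1\le\dots\le u_n,
\]
and for $x<1$ the sublattice $\mc L_Z^{\le x}$ is isotropic, with symplectic complement $\mc L_Z^{<1/x}$. Put
\[
r=\#\{j:u_j<1-2\eta\},\qquad q=\#\{j:u_j<1-\eta\},\qquad m=n-r .
\]

(5) For $1\le m\le n$ put $\nu=2(k-n)+m-1$. For any real $G>0$ of size $m$,
\[
\int_{Y>0}\det(Y)^{k-n-1}e^{-2\pi\tr GY}dY=g_m\det(2\pi G)^{-\nu/2},\quad g_m=\pi^{\frac{m(m-1)}4}\!\!\prod_{j=n-m+1}^n\!\!\Gamma\big(k-\tfrac{n+j}2\big).
\]
Let $P_G$ be the probability measure proportional to the integrand. It is the Wishart law with $\nu$ degrees of freedom and mean $\nu(4\pi G)^{-1}$. In particular $4\pi Y[v]/G^{-1}[v]$ has the law $\chi^2_\nu$ for $v\ne0$. Note that $m<\nu\le2k$, and $\nu\ge k/2$ if $m\ge n/2$.

(6) Let $\psi(\lambda)=\lambda-1-\log\lambda$. For $G,R>0$ of size $m$, put $\Delta(G,R)=\sum_j\psi(\lambda_j)\ge0$, where the $\lambda_j$ are the eigenvalues of $GR^{-1}$. If $Y=\frac k{2\pi}R^{-1}$, then
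\begin{equation}\label{peak}
\det(Y)^ke^{-2\pi\tr GY}=(k/2\pi e)^{mk}\det(G)^{-k}e^{-k\Delta(G,R)} .
\end{equation}
Finally, put $A(R)=\min_{G\in\mc E_m}\big(\log\det G+\Delta(G,R)\big)\ge0$.

\section{Proof of Theorem \ref{main}}
We deduce the theorem here from the results of the later sections.

Let $\Omega_0=\{Y:t_1(Y)>1\}$. The sublattice $\{c=0\}$ of $\mc L_Z$ has Gram matrix $Y^{-1}$, and the quotient has Gram matrix $Y$. So $\mc L_Z^{<1}=\{c=0\}$ when $Y\in\Omega_0$. It follows that $\Gamma_{0,n}\backslash\{Y\in\Omega_0\}$ injects into $\Gamma_n\backslash\hn$.

Put $\mc I(G)=2g_n\det(2\pi G)^{-k+(n+1)/2}/\#\Aut(G)$. For a bounded $\GL(n,\z)$-invariant function $\chi(Y)$ and $\Gamma_{0,n}$-invariant Fourier series $F_1,F_2$, unfolding gives
\begin{equation}\label{unf}
\int_{\Gamma_{0,n}\backslash\hn}\chi F_1\overline{F_2}\det(Y)^kd\mu_n=\sum_{G\in\mc E_n/\sim}a_{F_1}(G)\overline{a_{F_2}(G)}\,\mc I(G)\int\chi\,dP_G .
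\end{equation}
For $Y=\frac k{2\pi}R^{-1}$, equation \eqref{peak} reads
\begin{equation}\label{peak2}
\det(Y)^ke^{-2\pi\tr GY}/\mc I(G)=\tfrac12V\mm(G)e^{-k\Delta(G,R)}.
\end{equation}

\subsection{The lower bound}
Take $G$ with $\mm(G)=M_n$. By \eqref{mink}, $t_{\max}(G)\le\det G\ll1$. Lemma~\ref{wish} therefore gives $P_G(t_1(Y)\le6)\le e^{-ck}$.

Let $\chi(Y)=\min\big(1,\log^+(t_1(Y)/2)\big)$. It is supported in $\Omega_0$ and equals $1$ for $t_1(Y)>6$. It is Lipschitz for the Siegel metric with an absolute constant, because $Y_1\le e^sY_2$ implies $t_1(Y_1)\le e^st_1(Y_2)$. Put
\[
\phi=\sum_{\gamma\in\Gamma_{0,n}\backslash\Gamma_n}\Big(\chi(Y)\sum_{G'\sim G}e^{\pi i\tr G'Z}\Big)\Big|_k\gamma .
\]
This is well defined since $k$ is even, and the summands have disjoint supports. With $\mc I=\mc I(G)$, \eqref{unf} gives $\|\phi\|_2^2=\mc I(1+O(e^{-ck}))$ and $\|\bar\partial\phi\|_2^2\ll\mc Ie^{-ck}$.

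Let $F$ be the orthogonal projection of $\phi$ to the holomorphic $L^2$-forms. These are cusp forms: if the Siegel operator did not kill $F$, then $\|F\|_2^2$ would diverge like $\int^\infty y_{nn}^{k-n-1}dy_{nn}$. We claim that
\begin{equation}\label{dbar}
\|\phi-F\|_2^2\ll\|\bar\partial\phi\|_2^2 .
\end{equation}
The quotient of $\hn$ by the principal congruence subgroup of level $3$ is a complete K\"ahler manifold for the form $-i\partial\bar\partial\log\det Y$. Functions of weight $k$ are $(N,0)$-forms with values in a line bundle whose curvature is $k-n-1$ times this form. For $k\ge n+2$, \eqref{dbar} is therefore the H\"ormander--Andreotti--Vesentini estimate \cite[Ch.~VIII, \S4]{De}, since the projection commutes with $\Gamma_n$. For $k=n+1$ it follows from Proposition~\ref{gap}.

Hence $\|F\|_2^2=\mc I(1+O(e^{-ck}))$. By \eqref{unf} also $\|F\|_2^2=\langle F,\phi\rangle\le|a_F(G)|\,\mc I$. So
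\[
|a_F(G)|^2/\|F\|_2^2\ge(1-O(e^{-ck}))/\mc I .
\]
For every $Y$ we have $\|F\|_\infty^2\ge|a_F(G)|^2\det(Y)^ke^{-2\pi\tr GY}$. Taking $R=G$ in \eqref{peak2} gives the lower bound in \eqref{asy}.

\subsection{The upper bound}
Let $\|F\|_2=1$, and let $Z_0$ be a point where $\det(Y)^k|F|^2$ is maximal. We may assume $\|F\|_\infty^2\ge VM_n/4$. Let $r,q$ belong to $Z_0$.

Proposition~\ref{count} gives $\|F\|_\infty^2\le V\ell^{O(n^2)}k^{-\eta q^2/4}$, so $q=o(n)$. Thus Proposition~\ref{fj} applies, and with \eqref{mink} it yields
\[
1\le C^nk^{Cq^2-\eta nr/6}e^{-nA(R)/6}\le C^nk^{Cq^2-\eta nq/12}\le C^nk^{-\eta nq/24}.
\]
This forces $q=r=0$, and then $A(R)\ll1$. Here $Z_0$ has been moved within its orbit as in section~\ref{sec-fj}, and $Y_0=\frac k{2\pi}R^{-1}$.

If $G_0$ attains $A(R)$, then $\det G_0\ll1$ and $R\le CG_0$. So $R^{-1}$ is at least a constant times the integral form $\det(G_0)G_0^{-1}$. Consequently
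\[
t_{\max}(R)\ll1,\qquad t_{\max}(R\otimes R)\ll1 .
\]
Lemma~\ref{gsum} now gives $\sum_Ge^{-k\Delta(G,R)/10}\le5$. Also, distinct integral matrices are at distance $\gg1$ in the norm $\|R^{-1/2}SR^{-1/2}\|_{HS}$, which is that of $(R\otimes R)^*$. So for a small absolute $c_1>0$, at most one $G_1\in\mc E_n$ has $\Delta(G_1,R)\le c_1$.

By \eqref{unf}, $|a_F(G)|^2\mc I(G)P_G(\Omega_0)\le1$. Hence by \eqref{peak2}
\[
\|F\|_\infty\le(V/2)^{1/2}\sum_{G\in\mc E_n}\mm(G)^{1/2}P_G(\Omega_0)^{-1/2}e^{-k\Delta(G,R)/2}.
\]
Lemma~\ref{prob} gives $P_G(\Omega_0)\ge\frac14e^{-k\Delta(G,R)/50}$. So the terms with $\Delta(G,R)>c_1$ contribute $O(M_n^{1/2}e^{-ck})$ to the sum, and $G_1$ must exist. Since $t_{\max}(G_1)\ll1$, Lemma~\ref{wish} gives $P_{G_1}(\Omega_0)\ge1-e^{-ck}$. Therefore
\[
\|F\|_\infty^2\le\tfrac12V\big(\mm(G_1)e^{-k\Delta(G_1,R)}+O(M_ne^{-ck})\big),
\]
which completes the proof of \eqref{asy}.

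Finally, let $Z_0$ maximise $\bk$, and let $F$ be the normalised reproducing kernel at $Z_0$. Comparison with the lower bound gives $\Delta(G_1,R)\ll e^{-ck}$ and $\mm(G_1)\ge M_n(1-O(e^{-ck}))$. But $\mm(G)<M_n$ implies $\mm(G)\le(1-c)M_n$. For large $n$ this is shown in section~\ref{sec-const}, and for each remaining $n$ only finitely many classes have $\mm(G)\ge M_n/2$. So $\mm(G_1)=M_n$. \qed

\section{Estimates for lattices of large rank}
Put $\theta(E)=\sum_{v\in E}e^{-\pi|v|^2}$. Poisson summation gives $\theta(E)=\det(E)^{-1/2}\theta(E^*)$, and shows that the corresponding sum over a translate of $E$ is at most $\theta(E)$. Hence $\theta(E)\le\theta(E')\theta(E/E')$, and $\theta(E(y))\le y^{-\rk E/2}\theta(E)$ for $y\le1$.

The reverse Minkowski theorem \cite{RS} states that $\theta(E)\le3/2$ if $t_1(E)\ge100(\log\rk E+2)^2$. All our lattices have rank at most $k^2$, so $t_1(E)\ge\ell$ suffices.

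\begin{lem}\label{theta}
We have $\theta(E)\le\frac94e^{h(E(\ell^{-2}))/2}\le\frac94\ell^{\rk E}e^{h(E)/2}$.
\end{lem}
\begin{proof}
Let $E'=E^{\le\ell}$ and $E''=E'(\ell^{-2})$. Both $E/E'$ and $E''^*$ have $t_1\ge\ell$. So $\theta(E)\le\frac32\theta(E'')\le\frac94\det(E'')^{-1/2}$. Now use (c).
\end{proof}

Let $\rk E=p\le2k$. A \emph{reduced flag} (after Korkine and Zolotarev) is a chain $0=E_0\subset\dots\subset E_p=E$ in which $E_j/E_{j-1}$ is generated by a shortest vector of $E/E_{j-1}$. Hermite's constant in rank at most $2k$ is at most $k$, so $\det(E_j/E_{j-1})\le k\,t_{\max}(E)$. Size reduction then shows that
\begin{equation}\label{basis}
\text{$E$ has covering radius, and a basis with lengths, at most $k\,t_{\max}(E)^{1/2}$.}
\end{equation}

A recent preprint of Chen and Yuan \cite{CY} proves Bost's conjecture that tensor products of semistable lattices are semistable. The following elementary substitute is enough for us. Its last assertion also follows from \cite{BoC}. We write $S^2E\subset E\otimes E$ for the lattice of symmetric tensors.

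\begin{lem}\label{tens}
Let $E,E'$ have rank at most $2k$. If they are semistable and $E\otimes E'$ has slope $k^{-x}$ with $|x|\le1$, then
\[
h(E\otimes E')\le\rk(E\otimes E')\Big(\frac{1+x}2-\frac{1-|x|}{10}\Big)\log k .
\]
If moreover $E'=E$, then $h(S^2E)\le\rk(S^2E)\big(\frac{1+x}2\log k+\log4\big)$. Without semistability, $t_{\max}(E\otimes E')\le k\,t_{\max}(E)t_{\max}(E')$.
\end{lem}
\begin{proof}
First let $E,E'$ be semistable of slope $1$. Take a reduced flag of $E$, and put $s_j=\log_k\det E_j\ge0$ and $f_j=s_j-s_{j-1}$. Then $s_0=s_p=0$. Put $\varepsilon=\log_k(4/3)$. Hermite's inequality in $E_l/E_{j-1}$, and its sharp form in rank two, give
\[
f_j\le1+\frac{s_l-s_{j-1}}{l-j+1}\quad(l\ge j),\qquad f_{j+1}\ge f_j-\varepsilon .
\]
In particular $f_j\le1$.

Fix $0\le u\le\frac12$ and put $\tilde s_j=s_j+(u+\varepsilon)j$. Suppose $f_j>1-u$. Then $j<p$, since $f_p\le0$. The inequalities for $f_{j+1}$ give $\tilde s_l\ge\tilde s_j$ for all $l\ge j$, and also $\tilde s_j-\tilde s_{j-1}\ge1$. So the intervals $(\tilde s_{j-1},\tilde s_j)$ for these $j$ are disjoint, have length at least $1$, and lie in $[0,\tilde s_p]$. Their number is at most $(u+\varepsilon)p$. Integrating over $u$ gives $\sum_j(f_j-\frac12)^+\le(\frac18+\frac\varepsilon2)p$.

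Let $k^{x_1},\dots,k^{x_d}$ be the slopes of $E\otimes E'$, so that $\sum x_i=0$. This lattice has a filtration with quotients $E'(k^{f_j})$. Applying (c) to the duals gives $\sum_i(x_i-y)^+\le\rk E'\sum_j(f_j-y)^+$ for all $y$. We take $y=1$ and $y=\frac12$, and repeat the argument for $E^*\otimes E'^*$. This gives
\[
|x_i|\le1,\qquad\sum|x_i|\le(\tfrac34+\varepsilon)d\le\tfrac45d .
\]
So the convex function $d^{-1}\sum_i(x-x_i)^+$ is at most $0,\frac25,1$ at $x=-1,0,1$. After scaling, this is the first assertion. The last assertion follows from $x_i\le1$ by filtering $E$ and $E'$.

For $E$ of slope $1$ we have $t_1(S^2E)\ge1/k$ and $\det S^2E\ge1$. Also $t_{\max}(S^2E)\le4k$, by (b) applied to the map $w\mapsto w+w^t$ from $E\otimes E$. So $h((S^2E)(k^{-x}))$ vanishes at $x=-1$ and is at most $\rk(S^2E)\log4k$ at $x=1$. Convexity finishes the proof.
\end{proof}

\begin{lem}\label{wish}
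Let $G>0$ be real of size $m$, with $n/2\le m\le n$. If $t_{\max}(G)\le k/(xK)$ with $x>0$ and $\ell^2\le K\le k$, then $P_G(t_1(Y)\le x)\le e^{-cK}$.
\end{lem}
\begin{proof}
If $t_1(Y)\le x$, Poisson summation on the first piece gives $\theta(Y/4x)\ge2$. So the probability is at most
\[
\int\big(\theta(Y/4x)-1\big)dP_G=\mathbb E\big[\theta\big(\xi G^{-1}/16\pi x\big)-1\big],\qquad\xi\sim\chi^2_\nu .
\]
The lattice on the right has $t_1\ge y:=\xi K/16\pi k$.

If $y\ge\ell$, the reverse Minkowski theorem and (a) give $\theta-1\le\frac12e^{-\pi(y-\ell)}$. This range contributes at most $e^{\pi\ell}(1+K/8k)^{-\nu/2}\le e^{-cK}$.

If $y<\ell$, that is $\xi<\xi_0:=16\pi k\ell/K$, then $\theta\le\frac32(\xi_0/\xi)^{m/2}$. Since $\nu\ge m+1$ and $\nu\ge k/2$, this range contributes at most
\[
\frac3{\nu-m}\,\frac{(\xi_0/2)^{\nu/2}}{\Gamma(\nu/2)}\le(C/\ell)^{\nu/2}\le e^{-k}.\qedhere
\]
\end{proof}

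\begin{lem}\label{gsum}
Let $R>0$ have size $m\le n$, and let $\sigma_i$ be the slopes of $R\otimes R$. Then
\[
\sum_{G\in\mc E_m}e^{-k\Delta(G,R)/10}\le5\prod_i\max(1,\sigma_i/k^{1-\eta})^{1/2}.
\]
\end{lem}
\begin{proof}
Put $\kappa=k/\ell^2$ and $\Theta=\theta((R\otimes R)^*(\kappa))$. By Lemma~\ref{theta} it suffices to bound the sum by $2\Theta$.

The matrices $S=R^{-1/2}GR^{-1/2}-1_m$, with the Hilbert--Schmidt norm, lie in a translate of a copy of $(R\otimes R)^*$. Their eigenvalues are $\lambda_j-1$. Write $S=S_1+S_2$, where $S_2$ is the spectral part with $\lambda_j>\ell$. We have $\psi(\lambda)\ge(\lambda-1)^2/2\ell$ for $\lambda\le\ell$, and $\psi(\lambda)\ge\lambda/2$ for $\lambda>\ell$. So, with $\Delta=\Delta(G,R)$,
\[
\|S_1\|^2\le2\ell\Delta,\qquad S_2\ge0,\qquad\tr S_2\le2\Delta,\qquad\rk S_2\le2\Delta/\ell .
\]
If $\Delta<\ell/2$, then $S_2=0$ and $k\Delta/10\ge\pi\kappa\|S\|^2$. These terms contribute at most $\Theta$.

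Now let $d\le\Delta<2d$ with $d\ge\ell/2$, and put $s=\min(m,\lfloor4d/\ell\rfloor)$. Then $S_2=BB^t$ with $B$ of size $m\times s$ and $\|B\|\le2\sqrt d$. A net of mesh $1/(4\sqrt d)$ for $B$ shows that $S_2$ is within distance $1$ of one of $(17d)^{ms}$ fixed matrices. This number is $e^{o(kd)}$: use $s\le4d/\ell$ if $d\le k^3$, and $s\le k$ otherwise. So $S$ lies in one of $e^{o(kd)}$ balls of radius $3\sqrt{\ell d}$. Each ball contains at most $e^{9\pi\kappa\ell d}\Theta=e^{o(kd)}\Theta$ of our matrices. Summing $e^{-kd/10+o(kd)}\Theta$ over dyadic $d$ gives at most $\Theta$.
\end{proof}

\begin{lem}\label{asum}
Let $R>0$ have size $m\le n$, and put $A=A(R)$. Then $\sum_j\log^+(t_j(R)/e)\le A$. If $t_{\max}(R)\le k^{2\eta}$, then
\[
\sum_{G\in\mc E_m}\det(G)^{-(m+1)/4}e^{-0.49k\Delta(G,R)}\le5e^{-mA/6}.
\]
\end{lem}
\begin{proof}
Let $G_0$ attain $A$. Diagonalise $G_0$ and $R$ simultaneously, and put $H=\max(G_0,R/e)$. Since $\log^+(1/e\lambda)\le\psi(\lambda)$, we have $\log\det H\le A$. The forms $H$ and $H\otimes H$ dominate integral forms, so their slopes are at least $1$. They also dominate $R/e$ and $R\otimes R/e^2$ respectively. Applying (c) to the duals gives the first assertion, together with
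\[
\sum\nolimits_i\log^+(\sigma_i/e^2)\le\log\det(H\otimes H)\le2mA .
\]
So at most $3mA/\log k$ of the $\sigma_i$ exceed $k^{1-\eta}$. By Lemma~\ref{tens}, each is at most $k^{1+4\eta}$. The bound in Lemma~\ref{gsum} is therefore at most $5e^{7.5\eta mA}$. As $m+1\le k$, each term of our sum is at most $e^{-mA/4}e^{-k\Delta(G,R)/10}$. Finally, $\frac14-7.5\eta>\frac16$.
\end{proof}

\section{Bounding the sup-norm by the Fourier--Jacobi series}\label{sec-fj}
Fix $Z_0\in\hn$ with invariants $u_j,r,q,m$, and assume $q\le n/2$. Write a general point as
\[
Z=\begin{pmatrix}\tau&z\\z^t&\omega\end{pmatrix},\quad\tau\in\mc H_r,\qquad v=\im\tau,\qquad Y'=\im\omega-v^{-1}[\im z].
\]
Let $I\subset\z^{2n}$ be spanned by the last $m$ basis vectors. In $\mc L_Z$ the lattices $I$, $I^\perp/I$ and $\mc L_Z/I^\perp$ are $Y'^{-1}$, $\mc L_\tau$ and $Y'$.

The group $\Gamma_n$ is transitive on primitive isotropic sublattices of rank $m$. So we may move $Z_0$ to achieve $\mc L_{Z_0}^{\le k^{2\eta-1}}=I$. Then $\mc L_{\tau_0}$ has slopes $k^{\pm u_j}$ $(j\le r)$, and
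\[
R:=\tfrac k{2\pi}Y_0'^{-1}\quad\text{has slopes}\quad k^{1-u_j}/2\pi\le k^{2\eta}\qquad(j>r).
\]

\begin{prop}\label{fj}
We have $A(R)\ge\frac\eta2(q-r)\log k$. For $F\in S_k^n$ with $\|F\|_2=1$,
\[
\det(Y_0)^k|F(Z_0)|^2\le V(Cn)^nk^{Cq^2-\eta nr/6}e^{-nA(R)/6}.
\]
\end{prop}

We need three lemmas. In the bounded model $\{w=w^t:\|w\|_{\rm op}<1\}$ of $\mc H_r$ centred at $\tau_0$, let $\mc B(\tau_0)$ be the ball $\|w\|_{\rm op}\le\rho:=\frac1{100}\sqrt{r/k}$. For $\tau$ in this ball, the quadratic forms of $\mc L_\tau$ and $\mc L_{\tau_0}$ differ by a factor at most $\frac{1+\rho}{1-\rho}\le e^{3\rho}$. When $r=0$, all references to $\tau$ and $z$ are to be omitted.

\begin{lem}\label{mean}
For any $1\le r\le n$, $0\le\kappa\le k$ and $f$ holomorphic on $\mc H_r$,
\[
\det(v_0)^\kappa|f(\tau_0)|^2\le e^{O(r^2)}k^{r(r+1)/2}\int_{\mc B(\tau_0)}\det(v)^\kappa|f|^2d\mu_r .
\]
\end{lem}
\begin{proof}
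In the bounded model the integrand is $2^{r(r+1)}\det(1-w\bar w)^{\kappa-r-1}|\tilde f(w)|^2dw$, where $\tilde f$ is holomorphic and $|\tilde f(0)|^2$ is the left side. The power of the determinant is at least $(1-\rho^2)^{rk}\ge e^{-r^2}$. By Hua's formula the whole domain has Euclidean volume $r^{-r(r+1)/2}e^{O(r^2)}$. So the ball has volume $k^{-r(r+1)/2}e^{O(r^2)}$. The ball is circular, so the mean of $|\tilde f|^2$ over it is at least $|\tilde f(0)|^2$.
\end{proof}

Let $\Omega$ be the set of $Y'>0$ with $t_1(Y')>1$ and at most $q-r$ slopes $\le2k^{1-2\eta}$. Put
\[
\mc U=\{Z:\tau\in\mc B(\tau_0),\ Y'\in\Omega\}.
\]
Let $\Gamma'\subset\Gamma_n$ be the subgroup that preserves $I$ and acts trivially on $I^\perp/I$. It is the semidirect product of $\GL(m,\z)$ with an integral Heisenberg group, and it preserves $\mc U$.

\begin{lem}\label{mult}
For each $W\in\hn$, at most $k^{Cq^2}$ cosets $\Gamma'\gamma$ satisfy $\gamma W\in\mc U$.
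\end{lem}
\begin{proof}
Put $x=\frac12k^{2\eta-1}$ and $J=\mc L_W^{\le x}$. For $Z\in\mc U$, all slopes of $I^\perp/I$ and of $\mc L_Z/I^\perp$ exceed $x$. By (b), $I^{\le x}\subset\mc L_Z^{\le x}\subset I$, and $I^{\le x}$ has rank at least $n-q$. So if $\gamma W\in\mc U$, then
\[
J\subset I\gamma\subset I^\perp\gamma\subset J^\perp,\qquad\rk(J^\perp/J)\le2q .
\]
Non-zero vectors of $J^\perp/J$ have squared length greater than $x$. By packing, it has $k^{O(q)}$ vectors of length $k^{O(1)}$.

The coset is determined by $I\gamma/J$ and the induced map $I^\perp/I\to I^\perp\gamma/I\gamma$. The lattice $I\gamma/J$ has rank at most $q-r$ and $t_{\max}<1$. By \eqref{basis} it has a basis and covering radius bounded by $k$. Using \eqref{basis} again, fix a basis of $I^\perp/I=\mc L_{\tau_0}$ with lengths $k^{O(1)}$. Its image under $\gamma$ then lifts to vectors of length $k^{O(1)}$ in $J^\perp/J$. So the coset is determined by at most $(q-r)+2r\le2q$ such vectors.
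\end{proof}

\begin{lem}\label{prob}
For all $G>0$ of size $m$, we have $P_G(\Omega)\ge\frac14e^{-k\Delta(G,R)/50}$.
\end{lem}
\begin{proof}
Diagonalise $G$ and $R$ simultaneously, and put $G'=\min(G,100R)$. We first show that $P_{G'}(\Omega)\ge\frac12$. By Lemma~\ref{wish}, $t_1(Y')>1$ with probability $1-o(1)$.

Let $E=R^{\le k^\eta/2\pi}$, which has rank $n-q\ge n/2$. The quotient $Y''$ of $Y'$ dual to $E$ is a Schur complement, and under $P_{G'}$ its law is $P_{G'|_E}$. Since $t_{\max}(G'|_E)\le100k^\eta$, Lemma~\ref{wish} gives $t_1(Y'')>2k^{1-2\eta}$ with probability $1-o(1)$. In that event, (b) shows that $Y'$ has at most $q-r$ slopes $\le2k^{1-2\eta}$. Thus $P_{G'}(\Omega)\ge\frac12$.

The relative entropy is $\int\log(dP_{G'}/dP_G)\,dP_{G'}=\frac\nu2\Delta(G,G')$. This is at most $k\Delta(G,R)/100$, because $\psi(\lambda/100)\le\psi(\lambda)/100$ for $\lambda\ge100$ by convexity. Jensen's inequality on $\Omega$ and on its complement gives
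\[
P_{G'}(\Omega)\log\big(1/P_G(\Omega)\big)\le k\Delta(G,R)/100+\log2,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fj}]
The matrix $R$ has $q-r$ slopes above $k^\eta/2\pi$. So the first assertion follows from Lemma~\ref{asum}.

Write $F=\sum_{G\in\mc E_m}\phi_G(\tau,z)e^{\pi i\tr G\omega}$, and $z=\tau a+b$ with real $a,b$. Put
\[
\Psi_G=\det(v)^ke^{-2\pi\tr(Gv^{-1}[\im z])}|\phi_G|^2,\qquad\Phi_G(\tau)=\int_{a,b\bmod1}\Psi_G\,da\,db .
\]
We have $d\mu_n=d\mu_r(\tau)\,da\,db\,d(\operatorname{Re}\omega)\det(Y')^{-n-1}dY'$. Integrate $\det(Y)^k|F|^2$ over $\Gamma'\backslash\mc U$, apply Parseval's identity in $\operatorname{Re}\omega$, and unfold the class of $G$. Lemma~\ref{mult} gives
\begin{equation}\label{sieve}
\frac{g_m\det(2\pi G)^{-\nu/2}P_G(\Omega)}{\#\Aut(G)}\int_{\mc B(\tau_0)}\Phi_G\,d\mu_r\le k^{Cq^2}.
\end{equation}

The theta decomposition of $\phi_G$ expresses $\Phi_G$ as $\det(v)^{k-m/2}\sum_i|f_i(\tau)|^2$ with holomorphic $f_i$. So by Lemma~\ref{mean}, $\Phi_G(\tau_0)$ is at most $k^{O(r^2)}$ times the integral in \eqref{sieve}.

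Next, $\phi_G(\tau_0,\cdot)$ is a theta function for the Hermitian form $H(z)=\tr(G\bar z^tv_0^{-1}z)$. The period lattice with this form is $\mc L_{\tau_0}\otimes G$. The reproducing kernel of these theta functions is the periodisation of the Bargmann--Fock kernel. For the measure $da\,db$, the latter has normalised modulus $\det(G)^re^{-\pi H(z-z')/2}$. Hence
\[
\Psi_G(\tau_0,z_0)\le\det(G)^r\,\Theta_G\,\Phi_G(\tau_0),\qquad\Theta_G=\theta\big((\mc L_{\tau_0}\otimes G)(\tfrac12)\big).
\]

Let $T_G$ be the modulus of the $G$-th term of $\det(Y_0)^{k/2}F(Z_0)$. Note that $r-k+\nu/2=-(m+1)/2$. Combining the last three estimates with \eqref{peak} and Lemma~\ref{prob}, we get
\begin{equation}\label{term}
T_G^2\le4k^{O(q^2)}V'\Theta_G\,\frac{\#\Aut(G)}{\det(G)^{(m+1)/2}}\,e^{-0.98k\Delta(G,R)},
\end{equation}
where $V'=(k/2\pi e)^{mk}(2\pi)^{m\nu/2}/g_m$. By \eqref{stir},
\[
V'/V=e^{O(nr)}\prod_{j\le r}(e/k)^k\,\Gamma\big(k-\tfrac{n+j}2\big)\le e^{O(nr)}k^{-nr/2}.
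\]

To bound $\Theta_G$, filter $\mc L_{\tau_0}\otimes G$ by the tensor products of the pieces. The pieces of $G$ have slope at least $1$, and scaling them to slope $1$ only increases $h$. Lemma~\ref{tens} with $x=\pm u_j$ gives
\[
h(\mc L_{\tau_0}\otimes G)\le m\log k\sum_{j\le r}\Big(1-\frac{1-u_j}5\Big)\le nr\Big(1-\frac{2\eta}5\Big)\log k .
\]
So Lemma~\ref{theta} gives $V'\Theta_G\le3V\ell^{O(nr)}k^{-\eta nr/5}\le3Vk^{-\eta nr/6}$. Insert this and \eqref{mink} in \eqref{term}, and sum $T_G$ over $G$ by Lemma~\ref{asum}. Squaring and using $m\ge n/2$ proves the proposition.
\end{proof}

\section{Bounding the sup-norm by counting}\label{sec-count}
In this section $\|F\|_2=1$, the function $\det(Y)^k|F|^2$ is maximal at $Z_0$, and $u_j,q$ belong to $Z_0$.

\begin{lem}\label{maxpr}
We have $u_n\le1$.
\end{lem}
\begin{proof}
We may assume $t:=k^{-u_n}<1$. The first piece of $\mc L_{Z_0}$ is then isotropic. After moving $Z_0$, it lies in $\{c=0\}$ and has Gram matrix $Y_0^{-1}[W]$ of determinant $t^s$, with $W$ integral of size $n\times s$.

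Put $P=W(Y_0^{-1}[W])^{-1}W^t$. For $G\in\mc E_n$ we have $\det G[W]\ge1$, so $\tr(GP)\ge s/t$ by the inequality of the means. Hence $F(Z_0+\zeta P)e^{-\pi is\zeta/t}$ is bounded on $\im\zeta\ge-\varepsilon$ for $0<\varepsilon<1$. Its modulus at $0$ is at most its supremum on the boundary line. Since $\det(Y_0-\varepsilon P)=(1-\varepsilon)^s\det Y_0$, the maximality of $Z_0$ gives $1\le(1-\varepsilon)^{-ks/2}e^{-\pi s\varepsilon/t}$. Letting $\varepsilon\to0$ yields $t\ge2\pi/k$.
\end{proof}

\begin{prop}\label{count}
We have $\|F\|_\infty^2\le V\ell^{O(n^2)}k^{-\eta q^2/4}$.
\end{prop}
\begin{proof}
Put $\mc L=\mc L_{Z_0}$ and $\mc B=\mc B(Z_0)$, with radius $\rho=\frac1{100}\sqrt{n/k}$. Lemma~\ref{mean} in degree $n$ gives
\[
\|F\|_\infty^2\le e^{O(n^2)}k^N\,\#\{\gamma\in\Gamma_n:\gamma\mc B\cap\mc B\neq\emptyset\}.
\]
These $\gamma$ act on $\mc L$ with singular values in $[e^{-3\rho},e^{3\rho}]$. They fall into $e^{O(n^2)}$ sets of diameter at most $\frac14$ in the operator norm.

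Let $\gamma=\gamma_1^{-1}\gamma_2$ with $\gamma_1,\gamma_2$ in the same set. Then $\|\gamma-1\|_{\rm op}\le\frac12$. By (b), $\gamma$ lies in the group $\mc N\subset\Gamma_n$ of elements that preserve the filtration of $\mc L$ and act trivially on its pieces. In particular $\tr(\gamma-1)=0$. The singular values of $\gamma$ come in reciprocal pairs, so
\[
\|\gamma-1\|_{HS}^2=\|\gamma\|_{HS}^2-2n\le n(2\sinh6\rho)^2\le n^2/k .
\]
It follows that
\[
\|F\|_\infty^2\le e^{O(n^2)}k^N\Sigma,\qquad\Sigma=\sum_{\gamma\in\mc N}e^{-\pi k\|\gamma-1\|_{HS}^2}.
\]

Let $E_1,\dots,E_p$ be the pieces of $\mc L$, so that $E_a^*=E_{p+1-a}$. Split the filtration orthogonally over $\R$, and let $\gamma_{ab}$ $(a<b)$ be the blocks of $\gamma-1$. Suppose that $\gamma,\gamma'\in\mc N$ have the same blocks for $b-a<d$. For $b-a=d$, the differences $\gamma'_{ab}-\gamma_{ab}$ are then the leading blocks of $\gamma^{-1}\gamma'-1$. So they lie in $E_a\otimes E_b^*$ and form an element of the symplectic Lie algebra. In particular they are determined by those with $a+b\le p+1$, and they lie in $S^2E_a$ when $a+b=p+1$.

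Drop the blocks with $a+b>p+1$ from the norm. Sum successively over $d=p-1,\dots,1$, bounding each sum over a translate by $\theta$. This gives
\[
\Sigma\le\prod_{\substack{a<b\\a+b<p+1}}\theta\big((E_a\otimes E_b^*)(k)\big)\prod_{2a<p+1}\theta\big((S^2E_a)(k)\big).
\]

Let $k^{-\alpha}$ be the slope of $E_a\otimes E_b^*$, with $b=p+1-a$ in the second product. By Lemma~\ref{maxpr}, $0<\alpha\le2$. So Lemma~\ref{tens} with $x=\alpha-1$, and Lemma~\ref{theta}, bound a factor of rank $s$ by $\ell^{O(s)}k^{s\alpha/4}$. Counted with multiplicity $s$, the numbers $\alpha$ are the non-zero ones among $u_j\pm u_i$ $(i<j)$ and $2u_j$. Their sum is $2\sum_jju_j\le2N-\eta q^2$. Thus $\Sigma\le\ell^{O(n^2)}k^{N/2-\eta q^2/4}$. Since $V=k^{3N/2}e^{O(n^2)}$, the proposition follows.
\end{proof}

\section{The case $k=n+1$}\label{sec-end}
In this weight the curvature term behind \eqref{dbar} vanishes. We replace it by an analogue of Selberg's bound $3/16$.

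\begin{prop}\label{gap}
On square-integrable functions of weight $n+1$ for $\Gamma_n$, $n\ge2$, the spectrum of $\bar\partial^*\bar\partial$ does not meet $(0,c)$, for an absolute $c>0$.
\end{prop}
\begin{proof}
Write $\mathfrak g=\mathfrak{sp}(n,\mathbb C)=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$. The operator $\bar\partial$ is given by an orthonormal basis $X_a$ of $\mathfrak p^-$. Let $\pi$ be an irreducible unitary representation with infinitesimal character $(\lambda_1,\dots,\lambda_n)$. For a vector $w$ of $\mathrm U(n)$-type $(k_1\ge\dots\ge k_n)$ we have Parthasarathy's identity
\begin{equation}\label{dirac}
\sum\nolimits_a\|X_aw\|^2=c_0\Big(\sum\nolimits_j(k_j-j)^2-\sum\nolimits_j\lambda_j^2\Big)\|w\|^2,
\end{equation}
with an absolute $c_0>0$. Indeed, the Casimir element $\mc C$ is a multiple of $\sum\bar X_aX_a$ plus a central element of $U(\mathfrak k)$. The latter is computed on lowest weight modules, whose infinitesimal character is $(k_j-j)_j$.

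Suppose that $\pi$ occurs, discretely or continuously, in $L^2(\Gamma_n\backslash\mathrm{Sp}(n,\R))$ and has a vector $w_0\ne0$ of type $\det^{n+1}$. Then $\bar\partial^*\bar\partial$ acts on $w_0$ by $c_0\varepsilon$, where $\varepsilon=\sum_j(j^2-\lambda_j^2)$. We show that $0<\varepsilon<\frac34$ is impossible.

The $2\times2$ minors in the symmetric algebra $S(\mathfrak p^-)$ send $w_0$ to the type $(n+1,\dots,n+1,n-1,n-1)$. For this type the bracket in \eqref{dirac} is $\varepsilon-4<0$. So the minors kill $w_0$. Hence the Harish-Chandra module of $\pi$ is a quotient of
\[
\mc V=U(\mathfrak g)\otimes_{U(\mathfrak k+\mathfrak p^-)}(\mc A\otimes{\det}^{n+1}),\qquad\mc A=S(\mathfrak p^-)/(2\times2\text{ minors}).
\]

The degree $d$ part of $\mc A$ is irreducible of type $(0,\dots,0,-2d)$. Its dual occurs exactly once in $S(\mathfrak p^+)$, in degree $d$. So the $\det^{n+1}$-isotypic part of $\mc V\cong S(\mathfrak p^+)\otimes\mc A\otimes\det^{n+1}$ has one dimension in each bidegree $(d,d)$. It is spanned by the vectors $\mc C^d\cdot1$, because their leading terms $(\sum\bar X_aX_a)^d$ do not vanish on matrices of rank one.

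Every central $\zeta\in U(\mathfrak g)$ therefore acts on $\mc V$ as a polynomial $p_\zeta(\mc C)$. The grading of $\mc A$ gives subquotients of $\mc V$ with infinitesimal characters $(n,\dots,2,1-2d)$ for all $d\ge0$. So $\zeta-p_\zeta(\mc C)$ vanishes at $(n,\dots,2,s)$ for every $s$. It follows that $\pi$ has infinitesimal character
\[
(n,n-1,\dots,2,s),\qquad s=\sqrt{1-\varepsilon}\in(\tfrac12,1).
\]

We now use Langlands' spectral decomposition, with the descriptions of the discrete spectra of general linear groups \cite{MW} and of symplectic groups \cite[Theorem~1.5.2]{Ar}; see \cite{BeC} for the passage to infinitesimal characters. They attach to $\pi$ finitely many pairs $(\Pi,d)$, with $\Pi$ unitary cuspidal on a general linear group and $d\ge1$. The multiset $\{0,\pm\lambda_1,\dots,\pm\lambda_n\}$ is the union of the strings $\{a+\frac{d+1}2-j\}_{1\le j\le d}$, where $a$ runs through the infinitesimal character of $\Pi_\infty$.

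Since $\Pi_\infty$ is unitary and generic, by \cite{Vo} its infinitesimal character is a union of sets of the forms
\[
\{it\},\quad\{it\pm\tfrac l2\},\quad\{it\pm\sigma\},\quad\{it\pm\tfrac l2\pm\sigma\}\qquad(t\in\R,\ l\in\z,\ 0<\sigma<\tfrac12).
\]
Entries with real part outside $\frac12\z$ come from the last two kinds, $2d$ or $4d$ at a time. Our multiset has exactly two such entries, namely $\pm s$. So they come from the third kind with $d=1$, and $s=\sigma<\frac12$. This is a contradiction.
\end{proof}

\section{The constant $M_n$: proof of Theorem \ref{const}}\label{sec-const}
Let $a_n$ be the last entry in the row of $L_n$ in the table. The Weyl groups, together with $-1$ and, for $\DD_n$, a sign change, show that $\#\Aut(L_n)\ge a_n$. By Milgram's formula, an even lattice of determinant $1$, $2$ or $3$ has rank $\equiv0$, $\pm1$ or $\pm2\bmod8$ respectively. So $\det L_n$ is the least determinant in rank $n$.

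Let $n$ be large, and let $L$ be even of rank $n$ with $\mm(L)>\frac{11}{12}a_n\det(L_n)^{-(n+1)/2}$. We show that $\det L=\det L_n$ and that $\mc G=\Aut(L)$ has order $a_n$. This proves the theorem, and also the gap used at the end of section~3. Note that $\#\mc G>\frac{11}{12}a_n\ge2^n(n-2)!$.

\subsection{The group}
Choose a direct sum decomposition of $L\otimes\mathbb Q$ permuted by $\mc G$, with as many summands as possible. The stabiliser of a summand of dimension $d$ acts on it through an irreducible primitive subgroup of $\GL(d,\mathbb Q)$. By Clifford's theorem, an abelian normal subgroup of such a group is cyclic, of order at most $2d^2$. By Collins' theorem \cite{Co}, a finite subgroup of $\GL(d,\mathbb C)$ with $d\ge71$ has an abelian normal subgroup of index at most $(d+1)!$. So the largest order $h_d$ of such a primitive group is at most $(3/2)^dd!$ for large $d$. Also $h_1=2$ and $h_2\le12$.

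Suppose there are $b_d$ summands of dimension $d$, and put $j=n-b_1$. We have $d!^bb!\le(db)!$, and $h_d^bb!/(db)!$ is bounded in $b$ for each fixed $d\ge2$. Hence
\[
2^n(n-2)!\le\#\mc G\le\prod\nolimits_dh_d^{b_d}b_d!\ll2^{n-j}(n-j)!\,(3/2)^jj! .
\]
Thus $\binom nj(4/3)^j\ll n^2$, and $j\in\{0,2\}$. In particular $\#\mc G\le2^nn!\le n^2a_n$, which forces $\det L=\det L_n\le4$.

Consider the subgroup of $\mc G$ acting trivially on the summand of dimension two, if there is one. It has index at most $n^2$ in the group of signed permutations of the $b_1$ lines, and index at most $3$ if $j=2$. By \cite[Theorem~5.2B]{DM}, a subgroup of $S_b$ of index less than $\binom b3$, with $b$ large, contains the alternating group on $b-2$ letters; one of index at most $3$ contains the whole alternating group. So our subgroup induces the alternating group on some $p=n-2$ of the lines.

By the index bound it also contains a sign change that is not constant on these $p$ lines. Taking commutators with $3$-cycles, we find that $\mc G$ contains all double sign changes $\epsilon_i\epsilon_j$ with $i,j\le p$.

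\subsection{The roots}
The $p$ lines afford distinct non-trivial characters of the group generated by the $\epsilon_i\epsilon_j$. So they are orthogonal to each other and to its fixed plane $P$. Let $\z f_i$ be the projection of $L$ to the $i$-th line; the number $a=|f_i|^2$ is independent of $i$. Let $\bar L\subset\bigoplus\z f_i$ be the projection of $L$ to $P^\perp$. Then $\det\bar L\le\det L\le4$.

Applying $1-\epsilon_i\epsilon_j$ and $(1-\epsilon_i\epsilon_l)(1-\epsilon_i\epsilon_j)$ to $v\in L$ gives $2v_if_i+2v_jf_j$ and $4v_if_i$. Some $v$ has both $v_i$ and $v_j$ odd, because a group is not a union of two proper subgroups. So $4f_i$ and $2f_i\pm2f_j$ lie in $L$, and $4a\in\z$.

If all coordinates of each vector of $\bar L$ have the same parity, then $(4a)^p/4\le\det\bar L$. So $4a=1$, and the vectors $2f_i\pm2f_j$ are roots.

Otherwise $2f_i\in L$, and $\bar L$ modulo $2$ contains all vectors of even weight. The group $\bar L/(L\cap P^\perp)$ is a quotient of the projection of $L$ to $P$, so it has two generators. Hence $L\cap P^\perp$ also has a vector with coordinates of both parities. By the action of $3$-cycles, it contains all $f_i\pm f_j$. Then $a\in\z$ and $a^p\le4$, so these vectors are roots.

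In both cases the root system of $L$ has a component $\DD_l$ with $l\ge n-2$.

\subsection{Conclusion}
Let $K=L\cap\DD_l^\perp$. The group $L/(\DD_l\oplus K)$ embeds in $\DD_l^*/\DD_l$. So its order $i$ divides $4$, and $\det L=4\det K/i^2$. We have $\#\mc G=2^{l-1}l!\,g$ with an integer $g\le2\#\Aut(K)$.

If $\det L\le3$, then $g\le\#\Aut(K)$. For otherwise the sign change of the unit coordinate vector $e_1$ of $\DD_l$ would preserve $L$. Since $e_1\notin L$, this would give $e_1\in L^*$. Then $e_1$ would be an element of order two and integral norm in $L^*/L$, which is impossible when $\det L\le3$.

So for $\det L\le3$ and $l=n,n-1,n-2$, the order of $\mc G$ is at most
\[
2^{n-1}n!,\qquad2^{n-1}(n-1)!,\qquad3\cdot2^{n-1}(n-2)!
\]
respectively. The case $l=n$ requires $\det L\in\{1,4\}$.

If $l=n-1$ and $\det L=3$, then $i=4$ and $K=\langle12\rangle$. Here $\DD_l$ is primitive, since otherwise $\DD_l^+$ would split off with the odd complement $\langle3\rangle$. So the glue group is cyclic, generated by a vector of norm $\frac{n-1}4+\frac34$ modulo $2$. This forces $n\equiv6\bmod8$.

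Together with $\#\mc G\le2^nn!$, this shows $\#\mc G\le a_n$ in every residue class. If $l$ is smaller than for $L_n$, then $\#\mc G/a_n=O(1/n)$. Otherwise $\#\mc G/a_n=g/g_0$ with integers $g\le g_0\le12$. Since this ratio exceeds $\frac{11}{12}$, it equals $1$. \qed

\end{document}
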